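\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqbar}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
\title{Degree bounds for families of generalized Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
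We give a short proof of the theorem of Haessig and Sperber on the $L$-functions obtained by applying linear algebra operations to a family of generalized Kloosterman sums. Adding one monomial to the family turns its Newton polytope into a bipyramid. The volume of this bipyramid controls the ramification of the family, and hence the degree of every such $L$-function. The resulting bounds are stronger than the original ones, once a factor missing from the printed degree bound is restored.
\end{abstract}

\section{Introduction}\label{S: Intro}

The purpose of this note is to give a simple proof of the main result of Haessig and Sperber \cite[Theorem 9.2]{HS}. (All references to \cite{HS} are to the arXiv version of July 2013.) The model for that result is the hyperkloosterman family
\[
x_1 + \cdots + x_n + \frac{\Lambda}{x_1 \cdots x_n}
\]
over the field $\Fq$ of characteristic $p$. Haessig and Sperber consider more generally
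\[
F(\Lambda, x) = f(x) + \Lambda^{\pm 1} x^\mu ,
\]
where $f$ is a nondegenerate Laurent polynomial whose exponents lie on a hyperplane $l_\sigma = 1$, and $\mu \in \mathbb Z^n$ lies off this hyperplane. Put $\delta := |1 - l_\sigma(\mu)|$. Each fiber of the family has $N$ Frobenius eigenvalues. A linear algebra operation $\cL$, such as a symmetric power, produces from these a list of $\cL N$ numbers, and the Euler product of these lists over the parameter space is an $L$-function. The theorem says that this is a rational function, relates its $S$ poles to its $R$ zeros, and bounds $R-S$ and $R+S$. We prove it in Section \ref{S: L} as Theorem \ref{T: Main}, with the bounds
\begin{equation}\label{E: bounds}
0 \leq R - S \leq \frac{\cL N}{\delta}, \qquad R + S \leq \Bigl(2 + \frac{1}{\delta}\Bigr) \cL N .
\end{equation}

One correction to the original statement is needed. The degree bound is printed in \cite{HS} as $R - S \leq D/\delta$, for an integer $D \geq 1$ recalled below. This is false already for the hyperkloosterman family (Remark \ref{R: sharp}). The general theorem from which it is deduced \cite[Theorem 2.2(b)]{HS0} carries a factor equal to the rank, so the intended bound is $R - S \leq \cL N \cdot D/\delta$. This follows from (\ref{E: bounds}). So does the total degree bound of \cite{HS}, whose factor $5 \cdot 2^{1+2n|\cL|}$, exponential in the order of $\cL$, may be replaced by $2n+3$.

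The proof in \cite{HS} constructs relative Dwork cohomology over an extended monoid, estimates the matrix of Frobenius on it, and then appeals to the Newton polygon estimates of \cite{HS0}. We work $\ell$-adically, and use only standard facts about sheaves on a curve and the theorem of Denef and Loeser \cite{DL} on a single nondegenerate sum. The latter is the $\ell$-adic counterpart of the theorem of Adolphson and Sperber \cite{AS}, which is also an input to \cite{HS}. We apply it once to the fibers and once to the polynomial $F(y^m, x) + y^k$ in $n+1$ variables. For $k/m > 1/\delta$ this polynomial has the least cohomology that the term $y^k$ allows. That one fact shows that the sheaf of the family is lisse, that it is tame at $0$, and that its breaks at $\infty$ are at most $1/\delta$. All three properties pass to any $\cL$. The method gives no information on the $p$-adic Frobenius matrix, and we do not treat the affine and multi-parameter variants \cite[Theorems 9.3 and 10.1]{HS}.

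For the hyperkloosterman family the three properties are due to Deligne \cite[Sommes trig., \S 7]{SGA}; see also Katz \cite{Katz}. Fu and Wan \cite{FW} used the local monodromy of that family to compute the degrees of its symmetric power $L$-functions, following $p$-adic work of Robba \cite{Robba} for $n=1$. Haessig and Rojas-Le\'on \cite{HR} did the same for Airy families. Our passage from ramification to degree is the one used in \cite{FW} and \cite{HR}. Fu \cite{FuGKZ} proved lissity for general nondegenerate toric families under a condition on $p$. Recently Wei \cite{Wei} obtained $p$-adically, among finer results, the degree bound in (\ref{E: bounds}) for certain symmetric powers of a weighted hyperkloosterman family. Detecting breaks by an Artin--Schreier twist is a standard device (cf.\ \cite[Chapter 8]{Katz}). Two ideas are taken from \cite{HS}: the derivation used in Lemma \ref{L: fibers}, and the linear form that makes $F$ quasi-homogeneous in $n+1$ variables, which gives the shear in Section \ref{S: total}.

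\section{The fibers}\label{S: fibers}

Let $g$ be a Laurent polynomial in $d$ variables over a finite extension of $\Fq$. Write $\Supp(g) \subset \mathbb Z^d$ for its set of exponents and $\Delta_\infty(g)$ for the convex hull of $\Supp(g) \cup \{0\}$. A \emph{face at $\infty$} of $\Delta_\infty(g)$ is a nonempty closed face $\omega$ not containing $0$. Equivalently, $\omega$ is nonempty and is cut out by an equation $b = 1$, where $b$ is a linear form with $b \leq 1$ on $\Delta_\infty(g)$. Let $g^{(\omega)}$ be the sum of the terms of $g$ with exponent in $\omega$. Then $g$ is \emph{nondegenerate} if, for each face $\omega$ at $\infty$, the $x_i \, \partial g^{(\omega)}/\partial x_i$ have no common zero in $(\Fqbar^*)^d$.

Fix $n \geq 1$, $f \in \Fq[x_1^{\pm}, \ldots, x_n^{\pm}]$ and $\mu \in \mathbb Z^n$. We assume throughout:
\begin{itemize}
\item[] H(i). $\dim \Delta_\infty(f) = n$.
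\item[] H(ii). There is a linear form $l_\sigma$ equal to $1$ on $\Supp(f)$.
\item[] H(iii). $f$ is nondegenerate.
\item[] H(iv). $l_\sigma(\mu) \neq 1$.
\end{itemize}
Write $1 - l_\sigma(\mu) = \varepsilon \delta$ with $\varepsilon = \pm 1$ and $\delta > 0$. Let $\Delta$ be the convex hull of $\Supp(f) \cup \{0, \mu\}$, and set
\[
F(\Lambda, x) := f(x) + \Lambda^{\varepsilon} x^\mu, \qquad N := n! \Vol(\Delta).
\]
Let $\Cone(f)$ be the cone generated by $\Supp(f)$. Let $\Gamma$ be the set of primitive integral linear forms that define the facets of $\Cone(f)$ and are nonnegative on it. By the theorems of Farkas and Carath\'eodory, every linear form that is nonnegative on $\Supp(f)$ can be written as
\begin{equation}\label{E: Farkas}
\sum_{\phi \in \Gamma} c_\phi \phi, \qquad c_\phi \geq 0, \quad \text{at most $n$ of the $c_\phi$ nonzero.}
\end{equation}
Put $\Gamma_1 := \{ \phi \in \Gamma \mid \varepsilon \phi(\mu) < 0 \}$, and let $D$ be the least common multiple of the $|\phi(\mu)|$ for $\phi \in \Gamma_1$ (so $D = 1$ if $\Gamma_1$ is empty). The last hypothesis is:
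\begin{itemize}
\item[] H(v). $p \nmid D$.
\end{itemize}

This setting contains both cases of \cite{HS}, with the same $D$. Those cases are $l_\sigma(\mu) < 1$ with $\mu \notin \Cone(f)$, and $l_\sigma(\mu) > 1$ with $\mu$ interior to $\Cone(f)$. There $\Gamma_1$ is defined by visibility: with $\tau = \Delta_\infty(f) \cap \{ l_\sigma = 1, \phi = 0\}$, one asks that the convex hull of $\tau$ and $\mu$ be a face at $\infty$ of $\Delta$. A form cutting out such a face must be $l_\sigma - c\phi$ with $c \geq 0$ and $c\,\phi(\mu) = -\varepsilon\delta$, and any such form does cut it out. So visibility is equivalent to $\varepsilon\phi(\mu) < 0$.

\begin{lemma}\label{L: fibers}
(cf.\ \cite[Theorem 2.1]{HS}) For each $\lambda \in \Fqbar^*$, the Laurent polynomial $F(\lambda, x)$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\omega$ be a face at $\infty$ of $\Delta$, cut out by $b = 1$ with $b \leq 1$ on $\Delta$. If $\mu \notin \omega$, then $\omega$ is a face at $\infty$ of $\Delta_\infty(f)$ and H(iii) applies. Suppose $\mu \in \omega$, and write $l_\sigma - b$ in the form (\ref{E: Farkas}). Evaluating at $\mu$ gives $\sum c_\phi \, \varepsilon\phi(\mu) = -\delta$, so $c_\phi > 0$ for some $\phi \in \Gamma_1$. Since $l_\sigma - b$ vanishes on $\Supp(f) \cap \omega$, so does this $\phi$. If $a_1, \ldots, a_n$ are the coefficients of $\phi$, then
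\[
\sum_{i=1}^n a_i x_i \frac{\partial F^{(\omega)}(\lambda, x)}{\partial x_i} = \phi(\mu) \lambda^{\varepsilon} x^\mu ,
\]
which has no zero on the torus by H(v).
\end{proof}

The next lemma serves only to compare our bound on $R+S$ with that of \cite{HS}.

\begin{lemma}\label{L: delta}
$\delta \leq 1 + nD$.
\end{lemma}

\begin{proof}
Write $l_\sigma$ in the form (\ref{E: Farkas}). By H(i), each $\phi \in \Gamma$ takes a value $\geq 1$ at some $v \in \Supp(f)$, so $c_\phi \leq l_\sigma(v) = 1$. Also $-\varepsilon\phi(\mu) \leq D$ for all $\phi \in \Gamma$. Hence $\delta = \varepsilon - \sum c_\phi \, \varepsilon\phi(\mu) \leq 1 + nD$.
\end{proof}

\section{The total space}\label{S: total}

We now regard the parameter as one more variable.

\begin{proposition}\label{P: bipyramid}
Let $k$ and $m$ be positive integers prime to $p$ with $k/m > 1/\delta$. Then
\[
G(y, x) := F(y^m, x) + y^k
\]
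is nondegenerate as a Laurent polynomial in $n+1$ variables, and
\[
(n+1)! \Vol(\Delta_\infty(G)) = kN .
\]
\end{proposition}

\begin{proof}
Put $h := m/\delta$, so that $0 < h < k$. The shear $(r, v) \mapsto (r + h \, l_\sigma(v), v)$ of $\mathbb R \times \mathbb R^n$ preserves volumes and fixes the origin. It acts on the exponents of $G$ by
\[
(0, v) \mapsto (h, v) \quad (v \in \Supp(f)), \qquad (\varepsilon m, \mu) \mapsto (h, \mu), \qquad (k, 0) \mapsto (k, 0).
\]
The image $P$ of $\Delta_\infty(G)$ contains $(0,0)$ and $(k,0)$, hence also $(h,0)$. So $P$ is the union of the two pyramids with base $\{h\} \times \Delta$ and apexes $(0,0)$ and $(k,0)$. Their heights add up to $k$, so $\Vol(P) = k \Vol(\Delta)/(n+1)$.

Consider a face at $\infty$ of $\Delta_\infty(G)$. Its image in $P$ is cut out by an equation $ar + b(v) = 1$, where $ar + b(v) \leq 1$ on $P$. Then $ak \leq 1$, so $1 - ah > 0$, and $b \leq 1 - ah$ on $\Delta$. Thus $\omega := \{ v \in \Delta \mid b(v) = 1 - ah \}$ is either empty or a face at $\infty$ of $\Delta$. If $\omega$ is empty, the face polynomial of $G$ is $y^k$, whose derivative has no zero on the torus since $p \nmid k$. Otherwise the face polynomial is $F^{(\omega)}(y^m, x)$ or $F^{(\omega)}(y^m, x) + y^k$. By Lemma \ref{L: fibers}, its derivatives in the $x_i$ have no common zero on the torus.
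\end{proof}

\section{$\ell$-adic theory}\label{S: ladic}

Fix a prime $\ell \neq p$ and a nontrivial additive character $\Theta$ of $\Fq$, with values in $\mathbb Q(\zeta_p) \subset \Ql$. On extensions of $\Fq$ we compose $\Theta$ with the trace. For a regular function $g$, let $\cA(g)$ be the associated Artin--Schreier sheaf. Cohomology is always taken over $\Fqbar$, and $\Frob$ is the geometric Frobenius. We use the following theorem, which is valid for every $p$.

\begin{theorem}[{Denef--Loeser \cite[Theorem 1.3]{DL}}]\label{T: DL}
Let $g$ be a nondegenerate Laurent polynomial in $d$ variables with $\dim \Delta_\infty(g) = d$. Then $H^i_c(\Gm^d, \cA(g)) = 0$ for $i \neq d$, and $\dim H^d_c(\Gm^d, \cA(g)) = d! \Vol(\Delta_\infty(g))$.
\end{theorem}

We also use the following standard facts about a lisse $\Ql$-sheaf $\cV$ on $\Gm/\Fq$; see \cite[Chapters 1 and 2]{Katz}. At each of $0$ and $\infty$, the sheaf has $\operatorname{rank}(\cV)$ \emph{breaks}, counted with multiplicity. They are nonnegative rational numbers, and their sum is the Swan conductor $\Sw_0(\cV)$ or $\Sw_\infty(\cV)$.
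\begin{enumerate}
\item[(F1)] For $t \geq 0$, the breaks at a point are all $\leq t$ if and only if the upper numbering ramification groups $I^{(u)}$ at that point act trivially for all $u > t$.
\item[(F2)] If $p \nmid m$, pullback by $[m] \colon y \mapsto y^m$ multiplies all breaks by $m$.
\item[(F3)] If $p \nmid k$ and $k > 0$ is not a break of $\cV$ at $\infty$, then tensoring with $\cA(y^k)$ replaces each break $s$ at $\infty$ by $\max(s, k)$. It does not change the breaks at $0$.
\item[(F4)] (Grothendieck--Ogg--Shafarevich) $H^0_c(\Gm, \cV) = 0$ and
\[
\dim H^1_c(\Gm, \cV) - \dim H^2_c(\Gm, \cV) = \Sw_0(\cV) + \Sw_\infty(\cV).
\]
\item[(F5)] (Trace formula) The Euler product $L(\cV, T)$ of $\cV$ satisfies
\[
L(\cV, T) = \frac{\det(1 - T \Frob \mid H^1_c(\Gm, \cV))}{\det(1 - T \Frob \mid H^2_c(\Gm, \cV))} .
\]
Here $H^2_c(\Gm, \cV)$ is, up to a Tate twist, the space of coinvariants of the geometric fundamental group.
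\end{enumerate}

Let $pr \colon \Gm \times \Gm^n \to \Gm$ be the projection $(\Lambda, x) \mapsto \Lambda$, and set
\[
\cK := R^n pr_! \, \cA(F).
\]
By proper base change, Lemma \ref{L: fibers} and Theorem \ref{T: DL}, we have $R^i pr_! \, \cA(F) = 0$ for $i \neq n$, and every stalk $\cK_\lambda = H^n_c(\Gm^n, \cA(F(\lambda, x)))$ has dimension $N$.

\begin{theorem}\label{T: breaks}
The sheaf $\cK$ is lisse on $\Gm$. Its breaks at $0$ are zero, and its breaks at $\infty$ are at most $1/\delta$.
\end{theorem}

\begin{proof}
Let $k$, $m$ and $G$ be as in Proposition \ref{P: bipyramid}, and put $\cW := [m]^* \cK \otimes \cA(y^k)$. Base change, the projection formula and the Leray spectral sequence give $H^i_c(\Gm, \cW) = H^{n+i}_c(\Gm^{n+1}, \cA(G))$. So by Proposition \ref{P: bipyramid} and Theorem \ref{T: DL},
\begin{equation}\label{E: key}
H^0_c(\Gm, \cW) = H^2_c(\Gm, \cW) = 0, \qquad \dim H^1_c(\Gm, \cW) = kN .
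\end{equation}

First take $m = 1$ and any admissible $k$. Let $j$ be the inclusion of a dense open set on which $\cW$ is lisse. The kernel of $\cW \to j_* j^* \cW$ has finite support, so it is zero because $H^0_c(\Gm, \cW) = 0$. Thus each stalk of $\cW$ injects into the inertia invariants of the generic stalk. All stalks have dimension $N$, so inertia acts trivially at every point of $\Gm$ and $\cW = j_* j^* \cW$ is lisse. Hence $\cK$ is lisse.

Now let $s_1, \ldots, s_N$ be the breaks of $\cK$ at $\infty$, and choose $k$ and $m$ so that $k/m$ is none of them. By (F2), (F3), (F4) and (\ref{E: key}),
\[
m \Sw_0(\cK) + \sum_{i=1}^N \max(m s_i, k) = kN .
\]
Each term of the sum is at least $k$. Therefore $\Sw_0(\cK) = 0$ and $s_i \leq k/m$ for all $i$. Fractions with numerator and denominator prime to $p$ are dense in the positive reals, so we may let $k/m$ decrease to $1/\delta$.
\end{proof}

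\section{$L$-functions}\label{S: L}

Let $\lambda$ be a closed point of $\Gm/\Fq$, of degree $\deg(\lambda)$. The $L$-function of the fiber over $\lambda$ is
\[
L(F, \lambda, T) := \exp \Bigl( \sum_{r \geq 1} \frac{T^r}{r} \sum_{x \in (\mathbb F_{q^{r \deg(\lambda)}}^*)^n} \Theta(\Tr F(\lambda, x)) \Bigr),
\]
where $\Tr$ is the trace to $\Fq$. Its Euler product shows that it lies in $1 + T\mathbb Z[\zeta_p][[T]]$. By Grothendieck's trace formula,
\begin{equation}\label{E: fiberL}
L(F, \lambda, T)^{(-1)^{n+1}} = \det(1 - T \Frob_\lambda \mid \cK_\lambda) = \prod_{i=1}^N (1 - \pi_i(\lambda) T) \in \mathbb Z[\zeta_p][T].
\end{equation}
In particular the $\pi_i(\lambda)$ are the eigenvalues considered in \cite{HS}.

Let $\cL$ be a linear algebra operation, that is, a tensor, symmetric or exterior power or a combination of these. Its order $|\cL| \geq 1$ is the least positive $r$ for which $\cL$ is a quotient of the $r$-th tensor power. We use only that $\cL$ is a polynomial representation of $GL_N$, whose dimension we denote by $\cL N$. The eigenvalues of $\cL(\Frob_\lambda)$ form a symmetric list $\cL\mathfrak A(\lambda)$ of $\cL N$ monomials in the $\pi_i(\lambda)$. Define
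\[
L(\cL, F, \Gm/\Fq, T) := \prod_{\lambda \in |\Gm/\Fq|} \ \prod_{\tau \in \cL\mathfrak A(\lambda)} (1 - \tau T^{\deg(\lambda)})^{-1}.
\]
By (\ref{E: fiberL}) and the theorem on symmetric polynomials, this series and its inverse lie in $1 + T\mathbb Z[\zeta_p][[T]]$.

\begin{theorem}\label{T: Main}
(cf.\ \cite[Theorem 9.2]{HS}) Assume H(i)--H(v), and let $\cL$ be any linear algebra operation. Then $L(\cL, F, \Gm/\Fq, T) \in \mathbb Q(\zeta_p)(T)$. Write it in lowest terms as
\[
L(\cL, F, \Gm/\Fq, T) = \frac{\prod_{i=1}^R (1 - \alpha_i T)}{\prod_{j=1}^S (1 - \beta_j T)} .
\]
\begin{enumerate}
\item[(a)] All $\alpha_i$ and $\beta_j$ are algebraic integers, and each $\beta_j$ equals $q^{m_j} \alpha_{k_j}$ for some index $k_j$ and some integer $m_j \geq 1$.
\item[(b)] $0 \leq R - S \leq \cL N/\delta \leq \cL N \cdot D/\delta$.
\item[(c)] $S \leq \cL N$, and
\[
R + S \leq \Bigl( 2 + \frac{1}{\delta} \Bigr) \cL N \leq \cL N \cdot \frac{D}{\delta} \cdot (2n+3) \leq \cL N \cdot \frac{D}{\delta} \cdot 5 \cdot 2^{1 + 2n|\cL|} .
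\]
\end{enumerate}
\end{theorem}

\begin{proof}
Composing the monodromy representation of $\cK$ with $\cL$ gives a lisse sheaf $\cV$ of rank $\cL N$ with $L(\cV, T) = L(\cL, F, \Gm/\Fq, T)$. By (F5) this series is rational over $\Ql$. The linear recurrence satisfied by its coefficients can be solved for over the field they generate, so it is rational over $\mathbb Q(\zeta_p)$.

A subgroup that acts trivially on $\cK$ acts trivially on $\cV$. By Theorem \ref{T: breaks} and (F1), the breaks of $\cV$ are therefore zero at $0$ and at most $1/\delta$ at $\infty$. By (F4) and (F5), $R - S = \Sw_\infty(\cV)$, and (b) follows.

Next, $L(\cV, T)$ is the product of the $L(\cW, T)$, where $\cW$ runs over the Jordan--H\"older factors of $\cV$ on $\Gm/\Fq$. The geometric coinvariants of $\cW$ form a quotient representation, so they are either zero or all of $\cW$. In the first case $L(\cW, T)$ is a polynomial by (F5). In the second case $\cW$ is an irreducible representation of $\mathrm{Gal}(\Fqbar/\Fq)$. It then has rank one, with $\Frob$ acting by a scalar $\gamma$, and $L(\cW, T)$ is the zeta function of $\Gm$ evaluated at $\gamma T$. Hence
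\begin{equation}\label{E: shape}
L(\cV, T) = Q(T) \prod_{i=1}^{e} \frac{1 - \gamma_i T}{1 - q\gamma_i T}, \qquad Q \text{ a polynomial}, \quad e \leq \cL N .
\end{equation}
Thus $S \leq \cL N$, and $R + S = (R - S) + 2S \leq (2 + 1/\delta) \cL N$. The remaining inequalities in (c) hold because $2\delta + 1 \leq (2n+3) D$ by Lemma \ref{L: delta}, and $2n + 3 \leq 10 \cdot 4^n$.

For (a), let $\beta$ be a reciprocal pole, and count reciprocal zeros minus reciprocal poles in the set $E := \{ \beta/q, \beta/q^2, \ldots \}$. Each factor of (\ref{E: shape}) contributes at least $0$, since $q\gamma_i \in E$ implies $\gamma_i \in E$. Some factor has $q\gamma_i = \beta$, and it contributes $1$. So $E$ contains a reciprocal zero.

Integrality follows by Fatou's classical argument. For any nonarchimedean absolute value on $\overline{\mathbb Q}$, the series $L(\cV, T)$ and its inverse have integral coefficients, so both converge for $|T| < 1$. The rational function thus has no zero or pole in this disk, which means that $|\alpha_i| \leq 1$ and $|\beta_j| \leq 1$.
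\end{proof}

\begin{remark}\label{R: sharp}
The bound $R - S \leq \cL N/\delta$ is attained, and the factor $\cL N$ cannot be omitted. Take $f = x_1 + \cdots + x_n$ and $\mu = (-1, \ldots, -1)$, and let $\cL$ be the identity. Then $D = 1$ and $\delta = \cL N = n+1$. For every $r \geq 1$, the substitution $x_0 = \lambda/(x_1 \cdots x_n)$ gives
\[
\sum_{\lambda \in \mathbb F_{q^r}^*} (-1)^n \sum_{x \in (\mathbb F_{q^r}^*)^n} \Theta(\Tr F(\lambda, x)) = (-1)^n \Bigl( \sum_{t \in \mathbb F_{q^r}^*} \Theta(\Tr t) \Bigr)^{n+1} = -1 .
\]
So $L(\cL, F, \Gm/\Fq, T) = 1 - T$ and $R - S = 1 = \cL N/\delta$. The bound printed in \cite[Theorem 9.2(b)]{HS} would give $R - S \leq 1/(n+1)$.
\end{remark}

\end{document}
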